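\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lhs}{\mathrm{lhs}}

\title{Optimal Bounds for Parikh's Theorem over Symbolic Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a large or infinite alphabet, the Parikh image of a word records how many of its letters satisfy each of $n$ given predicates. Hague, Je\.z and Lin proved that the Parikh image of a parametric context-free grammar is defined by an existential formula of polynomial size. The reason is that every vector in the image has a derivation with few distinct instances of productions.

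We determine the optimal bounds in both statements. With $q$ nonterminals and productions of width $\ell$, the number of instances needed is $\Theta(q\log 2\ell+n\log 2n\ell)$, and we find the leading constant whenever $q+n$ and the ratio of this quantity to $q+n$ tend to infinity. We then construct a formula whose worst-case size is optimal in all parameters. For a symbolic automaton $\G$ and predicates $\Psi$, this size is $\Theta(n\log n\,|\G|+(q+n\log n)|\Psi|)$. In particular, the linear-size formulas known for finite alphabets have no symbolic counterpart. Finally, we obtain polynomial-size formulas for all parametric pushdown automata, with no bound on the number of symbols pushed at once.
\end{abstract}

\section{Introduction}

Parikh's Theorem \cite{Parikh} says that the vectors of letter counts of a context-free language form a set definable in linear integer arithmetic. Its use in verification and constraint solving rests on a quantitative version. Building on work of Esparza \cite{Esparza}, Verma, Seidl and Schwentick \cite{VSS} showed that an existential formula of \emph{linear} size suffices.

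\paragraph{Symbolic alphabets.}
When the alphabet is Unicode or the integers, transitions are labelled by formulas of a background theory \cite{DV}. One then counts the positions that satisfy each of several predicates $\Psi=\psi_1,\dots,\psi_n$. The predicates may overlap, so there can be $2^n$ kinds of letters. However, only a few kinds are needed to realize any one vector of counts.

\begin{example}
Let $\psi_1(y)$ say that the integer $y$ is even, and $\psi_2(y)$ that it is positive. The word $(2,-1,-2,1)$ has four kinds of letters and counts $(2,2)$. Its two halves have equal counts, so $(2,-1,2,-1)$ gives the same vector with two letters.
\end{example}

Hague, Je\.z and Lin \cite{HJL} developed this observation for \emph{parametric grammars}, which include symbolic automata. For a grammar $\G$ with $q$ nonterminals and right-hand sides of length $O(\ell)$, they proved that
\[
O\bigl((q+n)\log((q+n)\ell)\bigr)
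\]
distinct instances of productions suffice for any vector of counts. Their main theorem, an existential formula of polynomial size \cite[Theorem 3.2]{HJL}, follows by guessing these instances. Each guess ranges over all productions, so the formula can have size $q\log q\cdot|\G|$ even for a single predicate. For automata they give a second encoding, of worst-case size $n\log n\cdot|\G|\cdot|\Psi|$.

The underlying exchange argument goes back to Eisenbrand and Shmonin \cite{ES}, and Raya \cite{Raya} also applied it to symbolic automata. Sharper support bounds are known for general integer programs \cite{ADEOW,BBJMS}. The bound of Berndt et al.\ \cite{BBJMS}, stated in terms of column norms, gives $O((q+n)\log 2n\ell)$ here.

\paragraph{Contributions.}
We first determine how many instances are needed (Corollary~\ref{cor:tight}). For $n\ge2$ the answer is
\[
\Theta(q\log 2\ell+n\log 2n\ell),
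\]
and the number of distinct letters needed is larger by a factor $\Theta(\ell)$. More precisely, the number of instances is asymptotic to $q\log\ell+n\log(\ell\sqrt n)$ whenever both $q+n$ and the ratio of this expression to $q+n$ tend to infinity. Symbolic automata need $\Theta(q+n\log n)$ letters. This is $(\frac12+o(1))n\log n$ if $q=o(n\log n)$, and $(2+o(1))q$ if $n=o(q/\log^2q)$.

Our main result is the optimal size of the formula. Put
\begin{equation}\label{eq:Ks}
K=n\log 2n\ell,\qquad s=\min\{|\G|,\ \ell q\log2\ell\}+\ell K .
\end{equation}
We compute in polynomial time a formula of size $O(K|\G|+s|\Psi|)$ (Theorem~\ref{thm:formula}). For automata and a fixed list of predicates, this is linear in $|\G|$. The construction tests guards and predicates on different sets of variables and connects the two sets by a superconcentrator.

We prove a matching lower bound for all $n\ge3$ and all values of the other parameters (Theorem~\ref{thm:lower}). It applies to every formula that is correct for all interpretations of the guards and predicates, as ours and that of \cite{HJL} are. If $|\G|$ and $|\Psi|$ are at most $2^{n/20}$, it even holds over a single finite structure, for \emph{every} existential formula defining the image. In particular, symbolic automata and predicates of total size $N$ can require size $\Omega(N^2\log N)$.

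Finally, the translation of pushdown automata to grammars in \cite{HJL} is exponential in the number of symbols pushed by a transition. We show that the Parikh image has a polynomial-size formula regardless of this number (Theorem~\ref{thm:pda}).

Several tools come from coin weighing. Lemma~\ref{lem:entropy} is an entropy form of the counting argument of Erd\H{o}s and R\'enyi \cite{ER}. A bound of the same shape can be extracted from the determinant bound of \cite{ADEOW}; the gain comes from treating the rows for nonterminals and for predicates separately. Lemma~\ref{lem:rigid} adapts the detecting matrices of Lindstr\"om \cite{Lindstrom} and their Fourier description by Bshouty \cite{Bshouty}. Its case $\ell=1$, including the constant $\frac12$, follows asymptotically from a lemma of Knop, Pilipczuk and Wrochna \cite[Section 2.1]{KPW}, based on \cite{CM}. Powers of two are also a familiar way to force large supports in integer programs \cite{BBJMS}.

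\paragraph{Organization.}
Section~\ref{sec:models} recalls the models. Section~\ref{sec:upper} constructs sparse derivations and small formulas, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:conc} lists what remains open.

\section{Models}\label{sec:models}

\subsection{Preliminaries}

Logarithms are binary, and $e_i$ denotes a unit vector. Letters come from the nonempty domain $D$ of a structure with quantifier-free theory $T$, which includes equality. An \emph{existential formula} has the form $\exists\bar z\,\theta$, where $\theta$ is a Boolean combination of $T$-atoms and of linear constraints over $\N$. Letters and numbers are separate sorts. The size of a formula is its number of symbols. A variable or relation symbol counts as one symbol, and numerals are written in binary.

A family of vectors is \emph{dissociated} if its subset sums are pairwise distinct. Equivalently, no nontrivial combination with coefficients in $\{-1,0,1\}$ vanishes. Signed sums of pairwise disjoint nonempty subfamilies of a dissociated family are therefore dissociated as well.

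\subsection{Parametric Context-Free Grammars}

\begin{definition}[\cite{HJL}]
A \emph{parametric grammar} $\G$ has finitely many parameters, nonterminals and productions, and a start symbol $S$. A production $p=(A,\alpha_p,\varphi_p)$ consists of a nonterminal $A=\lhs(p)$, a word $\alpha_p$ over nonterminals, parameters and local variables, and a quantifier-free \emph{guard} $\varphi_p$ over parameters and local variables.
\end{definition}

Fix values for the parameters. An \emph{instance} of $p$ is $p$ together with a word $\alpha'$ obtained from $\alpha_p$ by substituting these values and values of the local variables that satisfy the guard. It allows $A$ to be rewritten to $\alpha'$. A \emph{derivation} rewrites $S$ to a word in $D^*$ using instances for one choice of parameters, and $L(\G)$ is the set of derived words.

We write $q$ for the number of nonterminals and $|\G|$ for the total size of the productions, guards included. The \emph{width} is the least $\ell\ge1$ such that every $\alpha_p$ has at most $\ell$ nonterminal positions and at most $\ell$ other positions, called \emph{letter positions}. A \emph{symbolic automaton} is a grammar without parameters whose productions have the form $A\to yA'$ or $A\to\epsilon$. It has width one.

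\subsection{Parametric Pushdown Automata}

A \emph{parametric pushdown automaton} \cite[Definition 2.4]{HJL} has a finite set $Q$ of states, and a stack holding letters of $D$ and symbols of a finite set $\Gamma$. A transition changes the state, may read an input letter, and acts on the stack in one of two ways.
\begin{itemize}
\item It removes a prescribed symbol of $\Gamma$, or nothing, and then pushes a word made of symbols of $\Gamma$, parameters, local variables and the letter read.
\item It removes a letter of $D$ and pushes nothing.
\end{itemize}
Its guard may mention parameters, local variables, and the letters read and removed. A word is accepted if, for some values of the parameters, it leads from the initial state with empty stack to a final state.

\section{Computing Parikh Images}\label{sec:upper}

\subsection{Definition and Main Theorem}

Let $\Psi=\psi_1,\dots,\psi_n$, with $n\ge1$, be quantifier-free formulas in one letter variable, of total size $|\Psi|$. The \emph{Parikh image} $P_\Psi(w)\in\N^n$ of a word $w$ has as its $i$th entry the number of positions of $w$ satisfying $\psi_i$. The image of a language is the set of images of its words.

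\begin{theorem}\label{thm:formula}
Given $\G$ and $\Psi$, one can compute in polynomial time an existential formula defining $P_\Psi(L(\G))$ of size $O(K|\G|+s|\Psi|)$, with $K$ and $s$ as in \eqref{eq:Ks}. The formula does not depend on the interpretation of the symbols of $T$.
\end{theorem}

The two terms reflect two kinds of sparsity. We shall find a derivation in which each production has $O(K)$ instances, while all instances together have only $O(s)$ letter positions. So $O(K)$ copies of each guard and $O(s)$ copies of each predicate should be enough. The remaining task is to pass the letters from the guards to the predicates without comparing all pairs.

\subsection{Sparse Derivations}

Throughout the paper, let
\[
d=q+n,\qquad \beta=q\log\ell+n\log(\ell\sqrt n),\qquad
U(q,n,\ell)=\beta+\tfrac d2\log(\beta/d+3)+4d .
\]
Note that $U(q,n,\ell)=O(\beta+d)=O(q\log2\ell+K)$. We put $\kappa=U(1,n,\ell)$, so $\kappa=O(K)$.

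\begin{theorem}\label{thm:sparse}
Every $v\in P_\Psi(L(\G))$ is the image of a word with a derivation in which
\begin{enumerate}
\item at most $U(q,n,\ell)$ distinct instances are used;
\item at most $2\kappa+2$ distinct instances of each production are used;
\item the distinct instances used have at most $\min\{\ell\,U(q,n,\ell),\ 2|\G|+2\ell\kappa\}=O(s)$ letter positions in total.
\end{enumerate}
\end{theorem}

To an instance $\iota$ that rewrites $A$ to $\alpha'$ we associate the \emph{column} $(a_\iota,b_\iota)\in\Z^q\times\Z^n$. Here
\[
a_\iota=e_A-\sum_{A'}|\alpha'|_{A'}\,e_{A'},
\]
where $|\alpha'|_{A'}$ counts the occurrences of the nonterminal $A'$, and $b_\iota$ is the image of the letters of $\alpha'$. Thus $\|a_\iota\|_2^2\le1+\ell^2\le2\ell^2$ and $\|b_\iota\|_\infty\le\ell$. We use the following standard characterization.

\begin{lemma}[\cite{Esparza,VSS}]\label{lem:euler}
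Fix the parameters, and let $x$ be a finitely supported vector of natural numbers indexed by instances. Draw an edge from $A$ to $A'$ if some instance in the support rewrites $A$ to a word containing $A'$. There is a derivation using each $\iota$ exactly $x_\iota$ times if and only if $\sum_\iota x_\iota a_\iota=e_S$ and the left-hand side of every instance in the support is reachable from $S$.\footnote{The edges must be directed. Undirected connectivity, as in \cite[Lemma 3.3]{HJL}, would admit the rules $S\to A$, $A'\to A'A$, $A\to a$ with counts $1,1,2$.}
\end{lemma}

The word derived then has image $\sum_\iota x_\iota b_\iota$. The next lemma bounds the number of columns that can be used without allowing an exchange.

\begin{lemma}\label{lem:entropy}
Let $(a_j,b_j)\in\Z^q\times\Z^n$, $1\le j\le m$, be dissociated, with $\|a_j\|_2^2\le2\ell^2$ and $\|b_j\|_\infty\le\ell$. Then $m\le U(q,n,\ell)-d$.
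\end{lemma}

\begin{proof}
The sum of a uniformly random subfamily has entropy $m$, which is at most the sum of the entropies of its coordinates. An integer random variable of variance $V$ has entropy at most $\frac12\log(2\pi e(V+\frac1{12}))$. (Add independent uniform noise from $[0,1)$, and recall that Gaussians maximize differential entropy for a given variance.)

The variances of the first $q$ coordinates add up to $\frac14\sum_j\|a_j\|_2^2\le m\ell^2/2$. Each other coordinate has variance at most $m\ell^2/4$. Using $\pi e<9$ and the concavity of the logarithm twice, we get
\begin{align*}
m&\le \tfrac q2\log\bigl(9\ell^2(1+m/q)\bigr)+\tfrac n2\log\bigl(9\ell^2n(1+m/n)\bigr)\\
&\le \beta+d\log3+\tfrac d2\log(1+2m/d).
\end{align*}
With $u=m/d$ and $b=\beta/d$, this reads $u\le b+\log3+\frac12\log(1+2u)$. Since $\log(1+2u)\le u+1$, we have $u\le2b+5$, and so $1+2u\le4(b+3)$. Substituting back gives $u\le b+3+\frac12\log(b+3)$.
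\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Take a derivation with image $v$ and counts $x$. For every nonterminal other than $S$ that occurs in it, mark the production that first introduces it. Let $F$ contain one used instance of each marked production. Then $|F|\le q-1$, and the edges contributed by $F$ make every occurring nonterminal reachable from $S$.

Consider the vectors $y$ of natural numbers, supported on used instances, whose combination of columns equals that of $x-\mathbf 1_F$. Choose one whose support $Y$ is smallest. By Lemma~\ref{lem:euler}, $\mathbf 1_F+y$ is the count vector of a derivation, and its image is $v$.

The columns of $Y$ are dissociated. Otherwise some combination with coefficients $\zeta\in\{-1,0,1\}^Y$ vanishes, and we may assume that $\zeta$ has a negative entry. For $t=\min\{y_\iota:\zeta_\iota=-1\}$, the vector $y+t\zeta$ would have smaller support. Lemma~\ref{lem:entropy} now gives the first claim.

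Let $m_p$ be the number of instances of $p$ in $Y$, and form $\lfloor m_p/2\rfloor$ disjoint pairs of them. In each pair, subtract one column from the other. These differences, over all $p$, are dissociated. Their first parts vanish and their other entries lie in $[-\ell,\ell]$. Lemma~\ref{lem:entropy} with $q=1$ yields
\[
\sum_p\lfloor m_p/2\rfloor\le\kappa .
\]
The set $F\cup Y$ contains at most $m_p+1\le2\lfloor m_p/2\rfloor+2$ instances of $p$, which proves the second claim. Multiply by the number of letter positions of $p$ and sum over $p$. This gives the bound $2\ell\kappa+2|\G|$, and the bound $\ell\,U(q,n,\ell)$ follows from the first claim.
\end{proof}

\subsection{Representing the Parikh Image}

An \emph{$m$-superconcentrator} is a directed acyclic graph with $m$ inputs (sources) and $m$ outputs (sinks), in which any set of inputs is joined to any equally large set of outputs by vertex-disjoint paths. Gabber and Galil \cite{GG} construct such graphs with $O(m)$ vertices and edges in polynomial time.

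\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $k=O(K)$ and $s'=O(s)$ be integer upper bounds for the quantities in items 2 and 3 of Theorem~\ref{thm:sparse}. The formula has free variables $x_1,\dots,x_n$. All other variables, including the parameters, are existentially quantified. It is the conjunction of three parts.

\emph{Derivation.} Make $k$ copies of each production $p$. Copy $j$ has fresh local variables, a guard $\varphi_{p,j}$ over them, and a multiplicity $c_{p,j}$. We assert $c_{p,j}>0\to\varphi_{p,j}$ and $c_p=\sum_jc_{p,j}$. As in the classical construction, we add for every nonterminal $A$ a number $\delta_A$ and the constraints
\begin{align}
&\sum_{\lhs(p)=A}c_p=[A=S]+\sum_{p:\,|\alpha_p|_A>0}|\alpha_p|_A\,c_p,\label{eq:bal}\\
&\sum_{\lhs(p)=A}c_p>0\ \to\bigvee_{p:\,|\alpha_p|_A>0}\bigl(c_p>0\wedge\delta_{\lhs(p)}<\delta_A\bigr)\qquad(A\ne S).\label{eq:reach}
\end{align}
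These express the conditions of Lemma~\ref{lem:euler}. Indeed, following decreasing values of $\delta$ leads back to $S$, and conversely $\delta_A$ can be taken to be the distance from $S$. This part has size $O(k|\G|)$.

\emph{Routing.} Take a superconcentrator with one input for each letter position of each copy. Call its first $s'$ outputs, or all outputs if there are fewer, the \emph{exits}. Every vertex $u$ has a letter variable $z_u$. For an input, $z_u$ is the variable at its position, and its \emph{supply} $c_u$ is the multiplicity of its copy. Every exit has a number $t_u$, and every edge has a number $f_{uu'}$. Put $c_u=0$ at non-inputs and $t_u=0$ at non-exits. For every vertex and every edge, respectively, we assert
\[
c_u+\sum_{u'}f_{u'u}=t_u+\sum_{u'}f_{uu'},\qquad\qquad f_{uu'}>0\to z_u=z_{u'} .
\]
This part also has size $O(k|\G|)$.

\emph{Counting.} For every exit $u$ and every $i$, introduce a number $t_{u,i}$ that equals $t_u$ if $\psi_i(z_u)$ holds and $0$ otherwise. Assert $x_i=\sum_ut_{u,i}$. This part has size $O(s'|\Psi|)$.

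Suppose the formula holds. By Lemma~\ref{lem:euler}, the copies with their multiplicities form a derivation of some word $w$. Fix a letter $a$ and sum the conservation equations over the vertices with $z_u=a$. No positive flow enters or leaves this set. Hence the number of occurrences of $a$ in $w$, which is $\sum_{z_u=a}c_u$, equals $\sum_{z_u=a}t_u$. It follows that $(x_1,\dots,x_n)=P_\Psi(w)$.

Conversely, given a vector in the image, place the instances of a derivation from Theorem~\ref{thm:sparse} in distinct copies, and give the other copies multiplicity zero. At most $s'$ inputs have positive supply. Join them to exits by vertex-disjoint paths. Send each supply along its path, and give all vertices of the path the letter of its input. This satisfies all three parts.
\end{proof}

\subsection{Pushdown Automata and Complexity}

The first bound of Theorem~\ref{thm:sparse} does not involve the number of productions. We can therefore apply it to a grammar that is too large to write down.

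\begin{theorem}\label{thm:pda}
Given a parametric pushdown automaton $\mathcal A$ and predicates $\Psi$, one can compute in polynomial time an existential formula defining $P_\Psi(L(\mathcal A))$. If satisfiability in $T$ is in \textsc{NP} (resp.\ \textsc{PSpace}), then so is deciding whether this set contains a solution of a given existential Presburger formula.
\end{theorem}

\begin{proof}
We start from a variant of the translation in \cite[Lemma 2.7]{HJL}. By splitting transitions and adding a state that empties the stack, we may assume that $\mathcal A$ accepts with empty stack in a unique state, and that every transition is a push or a pop. A \emph{push} does not inspect the stack and may push the empty word. A \emph{pop} removes the top entry and pushes nothing. Let $M$ be the greatest length of a pushed word.

Take nonterminals $[a,b]$ for $a,b\in Q$, with productions $[a,a]\to\epsilon$ and
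\[
[a,b]\to u_0\,[a_1,b_1]\,u_1\cdots[a_k,b_k]\,u_k\,[a_{k+1},b].
\]
There is a production of the second kind for every $b$, every push from $a$ to $a_1$ that reads $u_0$ and pushes $\gamma_1\cdots\gamma_k$ (top first), and every choice of pops from $b_i$ to $a_{i+1}$ that read $u_i$ and can remove $\gamma_i$. Each $u_i$ is a letter variable or is empty. The guard is the conjunction of the $k+1$ guards, on disjoint local variables, with $\gamma_i$ substituted for the letter removed by the $i$th pop.

A nonempty run between empty stacks starts with a push. Cutting it at the transitions that remove the pushed entries gives exactly this decomposition, and conversely such pieces combine into a run. By induction, $[a,b]$ generates the words read from $a$ to $b$ between empty stacks. We thus have a grammar for $L(\mathcal A)$ with $|Q|^2$ nonterminals and width at most $M+1$.

The formula has $\lceil U(|Q|^2,n,M+1)\rceil$ slots, each with a multiplicity. A slot has variables for the states and letters displayed above, and flags saying which positions are occupied. A slot of positive multiplicity must describe an instance. We express this by a disjunction over the $\epsilon$-productions and the pushes. Inside the disjunct for a push, we take the conjunction over $i\le k$ of a disjunction over the pops that can remove $\gamma_i$. Since the pops are chosen independently, this has polynomial size.

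For each slot, position and nonterminal, introduce a number equal to the multiplicity if the position holds that nonterminal, and to zero otherwise. Do the same for letter positions and predicates. With these numbers we write \eqref{eq:bal} and the equations for $x_1,\dots,x_n$. We write \eqref{eq:reach} as a disjunction over slots, positions and possible left-hand sides. Lemma~\ref{lem:euler} and Theorem~\ref{thm:sparse} show that the formula is correct.

For the last claim, conjoin the given formula and guess the truth values of all atoms. The resulting $T$-constraints and arithmetic constraints share no variables, and the latter can be checked in \textsc{NP}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We first construct vectors whose sum cannot be written in any other way. We use them to force many letters, and then to force many atoms in a formula. The following fact is used twice:
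\begin{equation}\label{eq:binary}
\text{if }u_j\in\N\text{ and }\sum_{j<k}u_j2^j=2^k-1,\text{ then }\sum_{j<k}u_j\ge k,\text{ with equality only if all }u_j=1 .
\end{equation}
Indeed, merging two equal powers reduces the number of terms, and repeated merging ends in the binary expansion.

\subsection{Rigid Families}

A family $f_1,\dots,f_m$ is \emph{rigid} if $\sum u_jf_j=\sum f_j$ with $u_j\in\N$ implies that all $u_j=1$.

\begin{lemma}\label{lem:rigid}
For $n\ge2$ and $\ell\ge1$, the set $\{0,\dots,\ell\}^n$ contains a rigid family of size at least
\[
\max\bigl\{n,\ (n-\lceil\log n\rceil)(\log(\ell\sqrt n)-3)\bigr\}=\Omega(n\log2n\ell).
\]
\end{lemma}

\begin{proof}
The unit vectors give the bound $n$. For the other bound, let $n'=n-\lceil\log n\rceil$, so that $n/3\le n'<n$. Identify each of $0,\dots,n'-1$ with the set of positions of its binary ones. This gives a family $\mathcal F$ closed under subsets, whose members have at most $\lfloor\log n'\rfloor+1\le\lceil\log n\rceil$ different cardinalities. We use one coordinate for each $x\in\mathcal F$ and one \emph{level coordinate} for each cardinality. Any remaining coordinates are zero.

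For $a\in\mathcal F$, put $k_a=|a|+\lfloor\log\ell\rfloor$. At least $2^{|a|-1}$ sets $x\subseteq a$ have $|a\setminus x|$ even. So for $0\le j<k_a$ there is a function $h_{a,j}$ from the subsets of $a$ to $\{0,\dots,\ell\}$ that is supported on these sets and has total $2^j$. Define $f_{a,j}(x)=h_{a,j}(x\cap a)$ for $x\in\mathcal F$. Let $f_{a,j}$ be $1$ in the level coordinate for $|a|$ and $0$ in the other level coordinates.

Consider the linear functionals $\Lambda_a(f)=\sum_{x\subseteq a}(-1)^{|a\setminus x|}f(x)$. We have $\Lambda_a(f_{a,j})=2^j$. If $a\not\subseteq b$, then $\Lambda_a(f_{b,j})=0$, because toggling an element of $a\setminus b$ cancels the terms in pairs.

Suppose $\sum u_{a,j}f_{a,j}=\sum f_{a,j}$. We show that $u_{a,j}=1$ by downward induction on $|a|$. Assume this for all sets of size greater than $t$, and cancel their terms. For $|a|=t$, applying $\Lambda_a$ to the remaining equation gives $\sum_ju_{a,j}2^j=2^{k_a}-1$. Hence $\sum_ju_{a,j}\ge k_a$ by \eqref{eq:binary}. The level coordinate for $t$ forces equality for every such $a$, so all these coefficients are $1$.

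Bit $i$ is set in at least $(n'-2^i)/2$ of the numbers $0,\dots,n'-1$. Summing over $i<\lceil\log n'\rceil$ gives $\sum_a|a|\ge\frac12n'\log n'-n'$. Thus the family has size
\[
\sum_ak_a\ge n'\bigl(\log\ell+\tfrac12\log n'-2\bigr)\ge n'\bigl(\log(\ell\sqrt n)-3\bigr).\qedhere
\]
\end{proof}

\subsection{Forcing Many Letters}\label{sec:letters}

Let $\sigma(q,n,\ell)$ be the least number of distinct instances that suffices to realize every vector in the image, over all structures, all grammars with at most $q$ nonterminals and width at most $\ell$, and all lists of $n$ predicates. Define $\lambda(q,n,\ell)$ in the same way for distinct letters. Theorem~\ref{thm:sparse} says that $\lambda/\ell\le\sigma\le U$.

\begin{theorem}\label{thm:letters}
For $n\ge2$ and all $q,\ell\ge1$,
\[
\lambda/\ell=\Omega(q\log2\ell+n\log2n\ell)\qquad\text{and}\qquad
\lambda/\ell\ge\beta-O(d+\log n\log\ell).
\]
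For $\ell=1$ both bounds are witnessed by symbolic automata.
\end{theorem}

\begin{proof}
Our grammars have the rule $S\to\epsilon$ and further rules $A\to u\gamma$, where $u\in D^\ell$ and $\gamma$ is a word of nonterminals. All letters in all the words $u$ are distinct. Such a rule is the only instance of a production with guard $R(y_1,\dots,y_\ell)$, where $R=\{u\}$. By choosing the predicates, we can give each $u$ any image $f\in\{0,\dots,\ell\}^n$, and we then write the rule as $A\xrightarrow{f}\gamma$.

Such a rule is \emph{forced} by $v$ if every derivation with image $v$ uses it. If $v$ is in the image and forces $t$ rules, then every word of the language with image $v$ has at least $\ell t$ distinct letters. We give three examples.

\emph{Loops.} Take $S\xrightarrow{f}S$ for every $f$ in a rigid family. The sum of the family forces all these rules.

\emph{Cycle.} Take $S\xrightarrow{e_1}A_1$, $A_1\xrightarrow{e_1}A_2$, \dots, $A_{q-1}\xrightarrow{e_1}S$. The vector $qe_1$ forces these $q$ rules.

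\emph{Tree.} Suppose $q\ge3$ and $\ell\ge2$. Put $h=q-2$, $k=\lfloor\log\ell\rfloor$ and $w=2^k$. For $0\le i<h$ and $0\le j<k$, take
\[
S\xrightarrow{0}A_0^k,\qquad A_i\xrightarrow{0}A_{i+1}^{w},\qquad A_i\xrightarrow{e_1}A_{i+1}^{w-2^j},\qquad A_h\xrightarrow{e_2}\epsilon ,
\]
where exponents denote repetition. Consider a derivation that uses the first rule, and that uses the rule of the third kind with indices $i,j$ exactly $x_{ij}$ times. The numbers $N_i$ of occurrences of $A_i$ satisfy $N_0=k$ and $N_{i+1}=wN_i-\sum_jx_{ij}2^j$. So the first two entries of the image are
\[
\sum_{i,j}x_{ij}\qquad\text{and}\qquad N_h=kw^h-\sum_{i,j}x_{ij}\,2^{\,j+k(h-1-i)} .
\]
The exponents run through $0,\dots,kh-1$ exactly once. By \eqref{eq:binary}, the target $(kh,\ kw^h-(w^h-1))$ forces $x_{ij}=1$ for all $i,j$. These values are attainable, since they give $N_{i+1}=wN_i-(w-1)\ge N_i\ge k$. Thus $(q-2)\lfloor\log\ell\rfloor$ rules are forced.

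The best of the three examples gives the first bound. (When the tree is undefined, $q\log2\ell=O(q+\log\ell)$.) For the second bound, combine the tree on the first two predicates with the loops on the other $n-2$. Omit the tree if it is undefined, and omit the loops if $n\le3$. The tree forces $q\log\ell-O(q+\log\ell)$ rules. By Lemma~\ref{lem:rigid}, the loops force a further $n\log(\ell\sqrt n)-O(n+\log n\log\ell)$ rules.
\end{proof}

\begin{corollary}\label{cor:tight}
For $n\ge2$, both $\sigma$ and $\lambda/\ell$ are $\Theta(q\log2\ell+n\log2n\ell)$. If $d\to\infty$ and $\beta/d\to\infty$, both are $(1+o(1))\beta$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:sparse} and~\ref{thm:letters}, noting that $\log n\log\ell\le\beta(\log d)/d$.
\end{proof}

For automata, $\beta=\frac12n\log n$, so the corollary gives the leading constant when $q=o(n\log n)$. We can also find it when there are few predicates.

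\begin{proposition}
Let $1\le n=o(q/\log^2q)$. The worst-case number of distinct letters needed by a symbolic automaton with $q$ states and $n$ predicates is $(2+o(1))q$.
\end{proposition}

\begin{proof}
Arrange the states in a line, with transitions in both directions and a private letter for each transition. Make the first state initial and final, and let $\psi_1$ hold only for the letter entering the last state. Count one for $\psi_1$ then forces $2q-2$ letters.

For the upper bound, take $F$ and $Y$ from the proof of Theorem~\ref{thm:sparse}. View the instances in $Y$ that read a letter as the edges of a multigraph on the states. Fix $\varepsilon>0$ and suppose there are at least $(1+2\varepsilon)q$ edges. Any multigraph with $q$ vertices and at least $(1+\varepsilon)q$ edges has an undirected cycle of length at most $L=O_\varepsilon(\log q)$ \cite{AHL}. Removing such cycles greedily, we find at least $\varepsilon q/L$ edge-disjoint ones.

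Add the columns along each cycle, with signs given by the edge directions. The resulting vectors are dissociated, their first parts vanish, and their other entries lie in $[-L,L]$. Lemma~\ref{lem:entropy} gives $\varepsilon q/L\le U(1,n,L)=O_\varepsilon(n\log q)$, which fails for large $q$. So $Y$ contributes at most $(1+o(1))q$ letters, and $F$ contributes at most $q-1$.
\end{proof}

\subsection{Forcing Large Formulas}

\begin{theorem}\label{thm:lower}
Let $n\ge3$, $q,\ell\ge1$, $g\ge\ell$ and $g'\ge n$ be integers, and define $K$ and $s$ by \eqref{eq:Ks} with $g$ in place of $|\G|$. Over a finite relational vocabulary, there are a grammar $\G$ of size $O(g)$, with at most $q$ nonterminals and width at most $\ell$, and $n$ predicates $\Psi$ of total size $O(g')$, with the following properties.
\begin{enumerate}
\item Every existential formula that defines $P_\Psi(L(\G))$ in all structures has size $\Omega(Kg+sg')$.
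\item If $g,g'\le2^{n/20}$, there is a finite structure in which every existential formula defining $P_\Psi(L(\G))$ has size $\Omega(Kg+sg')$.
\end{enumerate}
For $\ell=1$, the grammar is a symbolic automaton.
\end{theorem}

The idea is that a satisfying assignment inspects only one tuple per atom. If a relation symbol occurs too rarely, we can change the relation on a relevant tuple without affecting the assignment. For the second part we place many independent copies of this situation in one structure. The counting then follows the satisfiability coding lemma of Paturi, Pudl\'ak and Zane \cite{PPZ}.

\begin{proof}
Let $q'=\max\{1,\min\{q,\lfloor g/(\ell\log2\ell)\rfloor\}\}$. The grammar consists of $S\to\epsilon$, of $r=\lceil g/\ell\rceil$ loop productions $S\to y_1\cdots y_\ell S$, and of the productions of the cycle and (if defined) the tree from Section~\ref{sec:letters}, on a common set of $q'$ nonterminals. Each production $p$ other than $S\to\epsilon$ has the guard $R_p(y_1,\dots,y_\ell)$, with its own symbol $R_p$. The size is $O(g)$.

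The predicates $\psi_1,\dots,\psi_{n-1}$ are atoms with distinct unary symbols, and $\psi_n(y)=E_1(y)\vee\dots\vee E_{g'}(y)$. Put $n_1=\lceil n/2\rceil\ge2$.

A \emph{trap} for a symbol $Z$ consists of a finite structure in which $\psi_i$ is empty for $i>n_1$, a vector $v$ in the image, and $m_Z$ \emph{critical} tuples. We require that changing the truth value of $Z$ on any one critical tuple removes $v$ from the image. There are two kinds.
\begin{itemize}
\item For the guard $R_p$ of a loop production, put into $R_p$ all words $u$ of the loop example with $n_1$ predicates, and leave the other guards empty. By rigidity these words are critical, so we can take $m_Z=\Theta(K)$.
\item For $E_j$, interpret the guards to obtain the best of the three examples with $q'$ nonterminals and $n_1$ predicates. Since $v_n=0$, every letter of a forced rule is critical. There are $\Omega(\ell q'\log2\ell+\ell K)$ such letters, so we can take $m_Z=\Theta(s)$.
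\end{itemize}
A formula with at least $m_Z$ occurrences of each of these $r+g'$ symbols has size $\Omega(r\ell K+g's)=\Omega(Kg+sg')$.

\emph{Part 1.} Suppose $Z$ occurs fewer than $m_Z$ times. In the trap for $Z$, fix an assignment witnessing the formula at $v$. Some critical tuple is not the argument of any $Z$-atom under this assignment. Changing $Z$ on that tuple keeps the formula true but removes $v$ from the image, a contradiction.

\emph{Part 2.} We may assume that $n$ is large. Call $\psi_{n_1+1},\dots,\psi_{n-1}$ the \emph{tags}. There are at least $2^{n/3}$ sets of tags of the middle cardinality. Let $J=\lfloor2^{n/3}/(r+g')\rfloor$. For each of our symbols $Z$, take $J$ copies of its trap, and form the disjoint union of all these \emph{blocks}. Give each block its own set of tags of the middle cardinality, and let its letters satisfy exactly these tags.

The \emph{target} of a block is obtained from the vector $v$ of its trap by setting the entries for its own tags to the length of a fixed word with image $v$. Every letter of another block satisfies a tag at which the target is zero. So a derivation realizing the target uses only letters of this block.

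Independently for each block of each $Z$, choose a uniformly random element of $\{0,\dots,m_Z\}$. If it is $b>0$, change $Z$ on the $b$th critical tuple of the block. In the resulting structure, a target belongs to the image exactly when its block received $0$.

Fix a formula $\varphi$ in which some $Z$ occurs fewer than $m=m_Z$ times, and fix the choices in the blocks of all other symbols. Let $W\subseteq\{0,\dots,m\}^J$ be the set of choices for the blocks of $Z$ under which $\varphi$ defines the image. We claim that
\begin{equation}\label{eq:ppz}
|W|/(m+1)^J\le2^{\,1-J/(16m^3)} .
\end{equation}

Let $\omega\in W$ and $\omega_j=0$. Fix an assignment witnessing $\varphi$ at the target of block $j$. Its $Z$-atoms miss some critical tuple of block $j$, say the $b$th. They meet critical tuples in a set $C_j$ of fewer than $m$ other blocks of $Z$. No $\omega'\in W$ can agree with $\omega$ on $C_j$ and have $\omega'_j=b$. Indeed, under $\omega'$ all atoms would keep their truth values, while the target would leave the image.

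Now generate an element of $W$ as follows. Visit the coordinates in a uniformly random order, and choose each value uniformly among those that still allow a completion in $W$. While $\omega$ is being generated, a zero coordinate $j$ that comes after all of $C_j$ has at most $m$ available values. This happens with probability at least $1/m$ over the order. Let $\nu(\omega)$ be the number of zeros of $\omega$. By Jensen's inequality and $(1+1/m)^m\ge2$, the process outputs $\omega$ with probability at least
\[
(m+1)^{-J}(1+1/m)^{\nu(\omega)/m}\ \ge\ (m+1)^{-J}\,2^{\nu(\omega)/m^2}.
\]
These probabilities sum to at most one. Hence the elements of $W$ with $\nu(\omega)\ge J/(2m+2)$ form at most a fraction $2^{-J/(4m^3)}$ of $\{0,\dots,m\}^J$. By Chernoff's bound, the vectors with fewer zeros form at most a fraction $e^{-J/(8m+8)}$. This proves \eqref{eq:ppz}.

Put $\Sigma=Kg+sg'$. From $\ell\le g$ and $g,g'\le2^{n/20}$ we get
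\[
m\le2^{n/20}n^{O(1)},\qquad \Sigma\le2^{n/10}n^{O(1)},\qquad J/m^3\ge2^{2n/15}/n^{O(1)} .
\]
Up to renaming variables, there are $2^{O(\Sigma\log\Sigma)}$ formulas of size at most $\Sigma$. As $2/15>1/10$, a union bound with \eqref{eq:ppz} gives a structure in which every correct formula of size at most $\Sigma$ has at least $m_Z$ occurrences of every $Z$. In that structure all correct formulas have size $\Omega(\Sigma)$.
\end{proof}

Taking $\ell=1$ and $g=g'=n$ gives automata and predicates of total size $O(n)$ whose Parikh images need formulas of size $\Omega(n^2\log n)$.

\section{Conclusion}\label{sec:conc}

We have determined, up to constant factors, the number of instances, the number of letters and the formula size in the symbolic version of Parikh's Theorem. For automata, the price of a symbolic alphabet is $\Theta(n\log n)$ copies of each guard and $\Theta(q+n\log n)$ copies of each predicate. These results concern counts of predicates. When each letter of an infinite alphabet is counted separately, Danieli \cite{Danieli} has shown that Parikh's Theorem fails for models with registers.

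\textit{Future work.} Three questions are not settled here. First, the leading constant of $\sigma$ remains open when $\beta=O(d)$ or $d$ is bounded. For the letters of an automaton, the open range is roughly $n\log n\le q\le n\log^2n$. Second, Theorem~\ref{thm:lower} is a worst-case statement over alphabet theories. It does not exclude smaller formulas for a particular theory, such as character intervals or linear arithmetic. Third, we have not tried to optimize the polynomial in Theorem~\ref{thm:pda}.

\end{document}
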